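# The minimum sample size for positive false discovery rate control over all multiple testing procedures

Claude

*Autonomous unpublished manuscript*

**Abstract:** When signals are weak, the positive false discovery rate (pFDR) can be controlled only if enough observations are collected for each null. The required number is known for some particular test statistics and for completely specified distributions. We find its sharp asymptotics over all procedures, when each true null has its own unknown distribution in a given family. The family may be finite dimensional, convex, or the family of all product measures. With effect size $\delta\to0$ and $m$ nulls, the answer for $\ln m$ of order $1/\delta$ or larger is given by a convex body of means of the score. As $m$ grows, the role of the efficient Fisher information passes to a one-sided $L^\infty$ distance. It follows that Student's and Hotelling's tests are asymptotically optimal for normal data among all procedures. We also obtain explicit sample sizes for several nonparametric nulls. For finite dimensional and independence nulls, the bound is attained without knowledge of the alternatives. Finally, we disprove Chi's conjecture that the Studentized score minimizes the sample size.

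## 1. Introduction

Suppose a multiple testing procedure rejects $R$ nulls, $V$ of which are true. The false discovery rate $\mathrm{FDR}=E[V/(R\vee1)]$ [3] can always be controlled, by rejecting nothing if necessary. This is not so for $\mathrm{pFDR}=E[V/R\mid R>0]$ [14]. If the data carry only bounded evidence against a null, the pFDR has a positive floor [5, 9], and to lower it one needs more observations per null.

Chi [6] computed how many are needed for $t$ tests, $F$ tests and some other Studentized tests. For effect size $\delta\to0$, the number is of order $1/\delta$, with a constant that depends on the statistic. He asked what the best attainable performance is when the data distributions are only partially known. He conjectured that it is attained by the Studentized score, and he left multivariate statistics open. Later, he treated the ordinary $t$ statistic for nonnormal data [7]. He also studied how the number of nulls trades against the sample size when the distributions are completely known and the sample size is of larger order than $1/\delta$ [8].

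This article answers the general question. In the simplest case, false nulls perturb a member $P_0$ of the null family by $\delta$ times a scalar score $g$. Let $\Psi(c)$ be the supremum of the mean of $g$ over the distributions that lie within relative entropy $c$ of $P_0$ and have $P_0$ as their best fit in the null family. We show that for $m$ nulls, with $\ln m$ of order $1/\delta$ or larger, the minimum sample size is asymptotically the solution $n$ of

$$n\delta\,\Psi\Big(\frac{\ln m}{n}\Big)=\ln Q .$$

Here $Q$ depends only on the target pFDR and the proportion of false nulls. The lower bound covers randomized and noninvariant procedures, as well as those that pool data across nulls.

Several ingredients come from earlier work. The posterior bound on the pFDR is that of [8, 9, 14]. Tests based on types go back to Hoeffding [10]. The set of distributions with a given best fit is the logarithmic Voronoi cell of Alexandr and Heaton [1]. For convex nulls we use the standard link between reverse information projections and e-variables; see [11]. Geometric mixtures and Rényi divergences are used in [13, 15] to study error exponents for fixed composite hypotheses. Exponents do not settle the present problem. They determine power and size only up to factors $e^{o(n)}$, whereas the ratio of power to size is bounded here and we need its limit, uniformly over the null family.

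### 1.1. Setup and basic approach

Let $\mathcal P$ be a family of distributions on a Polish space $\mathcal X$, and fix $P_0\in\mathcal P$. For $\theta$ near $0\in\mathbb R^d$, let $P_\theta$ be a distribution equivalent to $P_0$ such that

$$\Big|\ln\frac{dP_\theta}{dP_0}-\langle\theta,g\rangle\Big|\le C|\theta|^2 . \tag{1.1}$$

We assume that $g:\mathcal X\to\mathbb R^d$ is continuous, $E_0g=0$, and $E_0e^{t|g|}<\infty$ for all $t$. Let $G$ be a distribution on $\mathbb R^d$ with bounded support, not concentrated at $0$, and put

$$L(w)=\int e^{\langle\gamma,w\rangle}\,G(d\gamma).$$

There are $m$ nulls $H_i$, each false with probability $\pi$ and each with a sample $X_i\in\mathcal X^n$. Everything is independent across $i$.

- If $H_i$ is false, then $\gamma_i$ is drawn from $G$ and $X_i\sim P_{\delta\gamma_i}^n$.
- If $H_i$ is true, then $X_i\sim F_i^n$ for an unknown $F_i\in\mathcal P$.

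We call $(F_1,\dots,F_m)$ the *configuration*. A *procedure* is any possibly randomized rule that maps all the data to a set of rejected nulls.

Fix $\alpha>0$ and $\pi>0$ with $\alpha+\pi<1$, and let

$$Q=\frac{(1-\alpha)(1-\pi)}{\alpha\pi}>1 .$$

Call $n$ *sufficient* if some procedure satisfies

$$P(R>0)\ge \tfrac12\quad\text{and}\quad \mathrm{pFDR}\le\alpha\qquad\text{for every configuration.}$$

The number $1/2$ can be replaced by any constant in $(0,1)$. Since observations can be discarded, sufficiency is monotone in $n$. Let $n_*=n_*(\delta,m)$ be the smallest sufficient $n$.

Write $\bar f$ for the mean of a function $f$ over a sample. By (1.1), the law $P_{\rm alt}$ of the sample under a false null has density

$$q_n=e^{O(n\delta^2)}L(n\delta\bar g) \tag{1.2}$$

with respect to $P_0^n$. The task is therefore to find which values of $\bar g$ occur among $m$ samples and cannot be explained by another member of $\mathcal P$.

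**Notation.** $D(\nu\|P)$ is relative entropy, and $D(\nu)=D(\nu\|P_0)$. For $P\in\mathcal P$, let $\Delta_P=D(P_0\|P)$, and let $r_P$ be the $P_0$-density of the absolutely continuous part of $P$. Constants $C$ may change from line to line.

### 1.2. Outline of the other sections

Section 2 states the main results and derives them from four lemmas. Section 3 evaluates the bound in examples. Section 4 gives a procedure that attains it without knowing $P_0$, $g$, $G$ or $\delta$. Section 5 disproves the conjecture in [6], and Section 6 is a summary. The remaining proofs are in the Appendix.

## 2. Multiple tests for general composite nulls

### 2.1. Main results

Let

$$\mathcal V=\{\nu:\ D(\nu)<\infty,\ D(\nu\|P_0)\le D(\nu\|P)\text{ for all }P\in\mathcal P\}.$$

The inequality is equivalent to $E_\nu\ln r_P\le0$, so $\mathcal V$ is convex and contains $P_0$. For $c\in(0,\infty]$ define

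$$\mathcal K(c)=\text{closure of }\{E_\nu g:\ \nu\in\mathcal V,\ D(\nu)\le c\},$$

$$\Psi(u,c)=\sup_{v\in\mathcal K(c)}\langle u,v\rangle,\qquad \Lambda(T,c)=\sup_{v\in\mathcal K(c)}L(Tv).$$

We consider three kinds of null families.

**Condition A** (finite dimensional). There is a continuous $s:\mathcal X\to\mathbb R^\ell$ with $E_0s=0$, nonsingular covariance, and $E_0e^{t|s|}<\infty$ for some $t>0$, such that the following holds. Every $P\in\mathcal P\setminus\{P_0\}$ is equivalent to $P_0$, has $\Delta_P<\infty$, and satisfies

$$\ln r_P=\langle b_P,s\rangle+\Delta_P\psi_P ,$$

where $b_P\in\mathbb R^\ell$ and the functions $\psi_P$ form a relatively compact subset of $C_b(\mathcal X)$.

**Condition B** (convex). $\mathcal P$ is convex and dominated by a $\sigma$-finite measure.

**Condition C** (independence). $\mathcal X=\mathcal X_1\times\mathcal X_2$, and $\mathcal P$ consists of all product measures.

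Condition A holds with $\psi_P\equiv-1$ for *every* subset of a regular exponential family with continuous sufficient statistic, even a curved, singular or disconnected one. In particular, it holds for every family of positive distributions on a finite set. By Taylor's theorem, it also holds for identifiable families with nonsingular information in which $\ln r_P$ is a $C^2$ map from a compact ball of parameters into $C_b(\mathcal X)$.

Let $\mathcal H$ be the cone of finite sums $\sum\lambda_P\ln r_P$ with $\lambda_P\ge0$ and $0<\Delta_P<\infty$. For extremely large $m$ we need one more condition.

**Condition D.** For every $u\in\mathbb R^d$,

$$\Psi(u,\infty)=\inf_{h\in\mathcal H}\operatorname*{ess\,sup}_{P_0}\,(\langle u,g\rangle-h)<\infty .$$

The left side never exceeds the infimum, because $E_\nu h\le0$ for $\nu\in\mathcal V$.

**Theorem 2.1.** *Suppose Condition A, B or C holds. Let $\delta\to0$ and $\delta\ln m\to\kappa\in(0,\infty]$. If $\kappa=\infty$, assume Condition D as well. Then $\delta n_*\to T_\kappa$, where $T_\kappa$ is the unique solution of*

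$$\Lambda(T,\kappa/T)=Q, \tag{2.1}$$

*and $T_\kappa=\infty$ if there is no solution.*

**Proposition 2.1.** *Condition D holds in each of the following cases.*

a) *Condition A holds, $\mathcal K(\infty)$ is bounded, and either $s$ is bounded or the $b_P$ positively span $\mathbb R^\ell$.*

b) *Condition C holds and $g$ is bounded.*

For a scalar one-sided alternative, meaning $d=1$ and $G$ concentrated at $1$, equation (2.1) reads $T\Psi(1,\kappa/T)=\ln Q$. This gives the following.

**Corollary 2.1.** *For a scalar one-sided alternative, suppose the conditions of Theorem 2.1 hold with $\kappa=\infty$. If*

$$J=\inf_{h\in\mathcal H}\operatorname*{ess\,sup}_{P_0}(g-h)$$

*is positive, then $n_*\sim\ln Q/(J\delta)$.*

For regular models we also cover the remaining range of $m$. Let $g_*=g-\Gamma s$ be the residual of the $L^2(P_0)$ projection of $g$ on $s$. Then $I=E_0g_*g_*^T$ is the efficient information [4].

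**Theorem 2.2.** *Suppose Condition A holds and $I$ is nonsingular. Suppose also that every small $b\ne0$ equals $b_P$ for some $P$ with $\Delta_P\le C|b|^2$. If $m\to\infty$ and $\delta\ln m\to0$, then*

$$n_*\sim\frac{S_0^2}{2\delta^2\ln m},\qquad\text{where }S_0\text{ solves }\ \max_{|z|\le1}L(S_0I^{1/2}z)=Q .$$

**Remark.** The constant $I$ comes from the $L^2$ distance between the score and the nuisance scores. The constant $J$ is a one-sided $L^\infty$ distance. The bodies $\mathcal K(c)$ govern the range of $m$ between these two regimes.

### 2.2. Preliminaries

We often use the entropy inequality

$$E_\nu f\le t^{-1}\big[D(\nu)+\ln E_0e^{tf}\big],\qquad t>0. \tag{2.2}$$

It shows that $|g|$ is uniformly integrable over $\{\nu:D(\nu)\le c\}$ for finite $c$, so $\mathcal K(c)$ is compact. Also, if $n\delta^2\to0$, then (1.1) gives $E_0q_n^p\to1$ for each $p>1$. Hölder's inequality then yields, uniformly in $B$,

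$$P_{\rm alt}(B)\le(1+o(1))\,P_0^n(B)^{1-1/p}. \tag{2.3}$$

Fix finite partitions $\Pi_1,\Pi_2,\dots$ of $\mathcal X$ such that, for each compact set, the largest diameter of the cells of $\Pi_k$ that meet it tends to $0$. Under Condition C, take product partitions. A *type class* of $\Pi_k$ is the set of all samples with prescribed numbers of points in the cells.

**Lemma 2.1.** *$\Lambda$ is continuous on $(0,\infty)^2$. Let $\kappa\in(0,\infty]$, with $\mathcal K(\infty)$ bounded if $\kappa=\infty$. Then $T\mapsto\Lambda(T,\kappa/T)$ is continuous and nondecreasing, tends to $1$ as $T\to0$, and is strictly increasing where it exceeds $1$.*

**Lemma 2.2.** *Suppose Condition A, B or C holds. Let $c<\infty$, or let $c=\infty$ and assume Condition D. Given $u\in\mathbb R^d$ and $\eta>0$, there is $h\in\mathcal H$ such that for all $n$,*

$$P_0^n\{\langle u,\bar g\rangle-\bar h>\Psi(u,c)+\eta\}\le e^{-nc}.$$

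**Lemma 2.3.** *Suppose Condition A, B or C holds. Let $c\in(0,\infty]$, $v\in\mathcal K(c)$, $\epsilon>0$, $\delta\to0$ and $n\delta\to T\in(0,\infty)$. There are $c_1<c$, tests $\varphi_n:\mathcal X^n\to[0,1]$ and numbers $a_n\ge e^{-nc_1}$ such that, for large $n$,*

$$\sup_{P\in\mathcal P}P^n\varphi_n\le a_n,\qquad P_{\rm alt}\varphi_n\ge(L(Tv)-\epsilon)\,a_n .$$

*Under Condition A or C, $\varphi_n$ can be taken as the indicator of a type class $B_n$ of a fixed $\Pi_k$, with $a_n=(1+o(1))P_0^n(B_n)$.*

The last lemma passes from single samples to procedures. For a finitely supported distribution $W$ on $\mathcal P$, let $p_W(x)=\int\prod_{j\le n}r_P(x_j)\,W(dP)$.

**Lemma 2.4.** *Along any sequence of $(\delta,m,n)$, the following hold.*

a) *If $P_{\rm alt}(q_n>\Lambda'p_W)=o(1/m)$ for a fixed $\Lambda'\in[1,Q)$ and some $W=W_n$, then eventually $n$ is not sufficient.*

b) *If $\sup_PP^n\varphi_n\le a_n$, $ma_n\to\infty$ and $\liminf P_{\rm alt}\varphi_n/a_n>Q$, then eventually $n$ is sufficient.*

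*Proof.* a) Suppose $n$ is sufficient, and draw the $F_i$ iid from $W$. Averaging over configurations preserves both $P(R>0)\ge1/2$ and $E[V/(R\vee1)]\le\alpha P(R>0)$.

Let $\mathcal E=\{q_n>\Lambda'p_W\}$, with the singular part of the null mixture removed. Unless $X_i\in\mathcal E$, the posterior probability that $H_i$ is true, given all the data, is at least

$$\alpha'=\frac{1-\pi}{1-\pi+\pi\Lambda'}>\alpha .$$

Since $p_W\le q_n$ on $\mathcal E$, we have $P(X_i\in\mathcal E)\le P_{\rm alt}(\mathcal E)$. Hence

$$\alpha P(R>0)\ge\alpha'\,[P(R>0)-mP_{\rm alt}(\mathcal E)],$$

which eventually fails.

b) Reject each $H_i$ with probability $\varphi_n(X_i)$. Then $R-V$ is binomial with mean $m\pi P_{\rm alt}\varphi_n$, and $V$ is stochastically smaller than a binomial with mean $m(1-\pi)a_n$. By Chebyshev's inequality there is $\alpha''<\alpha$ such that $P(R>0,\ V/R\le\alpha'')\to1$, uniformly over configurations. □

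### 2.3. Proofs of the main results

*Proof of Theorem 2.1.* Lemma 2.1 shows that (2.1) has at most one solution.

Let $T>T_\kappa$ and $n=\lceil T/\delta\rceil$. Then $(\ln m)/n\to c=\kappa/T$, and $L(Tv)>Q$ for some $v\in\mathcal K(c)$. By Lemmas 2.3 and 2.4 b), $n$ is eventually sufficient.

Now let $T<T_\kappa$, $n=\lfloor T/\delta\rfloor$ and $c=\kappa/T$. Choose $c'>c$ with $\Lambda(T,c')<Q$, taking $c'=\infty$ if $c=\infty$. The set $\mathcal K(c')$ is compact and convex. So there are finitely many vectors $u_j$ and $\eta>0$ such that, with $\Psi_j=\Psi(u_j,c')\ge0$, the polytope

$$\mathcal O=\{v:\ \langle u_j,v\rangle\le\Psi_j+2\eta\text{ for all }j\}$$

is bounded and $\max_{v\in\mathcal O}L(Tv)<Q$. Let $h_j$ be given by Lemma 2.2 for $(u_j,c',\eta)$, and put

$$\mathcal T=\{\langle u_j,\bar g\rangle\le\Psi_j+\eta+\bar h_j\text{ for all }j\}.$$

By (2.3) with $p$ large, $P_{\rm alt}(\mathcal T^c)=o(1/m)$.

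Let $\mathcal F$ consist of $P_0$ and the finitely many $P$ that occur in the $h_j$. Let $\lambda>0$ bound the sum of the coefficients in each $h_j$. Let $W$ put mass $1-1/n$ on $P_0$ and spread the remaining mass uniformly over $\mathcal F$. Take a sample in $\mathcal T$ and put $H=\max_j\bar h_j$.

- If $H\le\eta$, then $\bar g\in\mathcal O$. By (1.2) and $p_W\ge1-1/n$, we get $q_n/p_W\le(1+o(1))\max_{\mathcal O}L(Tv)$.
- If $H>\eta$, then $\bar g\in(H/\eta)\mathcal O$, so $q_n\le Ce^{CH}$. Some $P\in\mathcal F$ has $\overline{\ln r_P}\ge H/\lambda$, so $p_W\ge e^{nH/\lambda}/(n|\mathcal F|)$. Thus $q_n/p_W\to0$ uniformly over such samples.

By Lemma 2.4 a), $n$ is eventually not sufficient. Monotonicity in $n$ completes the proof. □

**Remark.** (1) The lower bound is produced by a fraction of about $1/n$ of the true nulls. Up to an $o(1)$ term in the proof of Lemma 2.4 a), one may assume that $F_i=P_0$ for all but $2m/n$ indices.

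(2) For $\kappa=\infty$ the set $\mathcal T^c$ is null. So for $T<T_\infty$, eventually no test has power at least $Q$ times a positive size. The lower bound therefore also applies to the minimum sample size as defined in [6], for every statistic.

Lemmas 2.1–2.3, Proposition 2.1 and Theorem 2.2 are proved in the Appendix.

## 3. Examples

**Example 3.1** (Normal distributions). Let $\mathcal P=\{N(0,\Sigma):\Sigma>0\}$ on $\mathbb R^d$ and $P_\theta=N(\theta,\mathrm{Id})$, so $g(x)=x$. Condition A holds, with $s$ formed from the entries of $xx^T-\mathrm{Id}$.

The set $\mathcal V$ consists of the $\nu$ with $D(\nu)<\infty$ and $E_\nu xx^T=\mathrm{Id}$. Among those with mean $v$, the normal law minimizes $D(\nu)$, and the minimum is $-\frac12\ln(1-|v|^2)$. Hence $\mathcal K(c)$ is the ball of radius $\sqrt{1-e^{-2c}}$. Proposition 2.1 and Theorem 2.2 apply, with $I=\mathrm{Id}$.

Let $G$ be uniform on the unit sphere. Then $L(w)=M_d(|w|)$, where

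$$M_d(t)=\sum_{k\ge0}\frac{\Gamma(d/2)\,(t^2/4)^k}{k!\,\Gamma(k+d/2)}.$$

Passing to subsequences in Theorems 2.1 and 2.2, we find that for $\delta\to0$ and $m\to\infty$ at *any* relative rate, $n_*$ is asymptotic to the solution $n$ of

$$n\delta\sqrt{1-m^{-2/n}}=M_d^{-1}(Q). \tag{3.1}$$

For a scalar one-sided alternative, the right side is $\ln Q$.

For $\kappa>0$, Hotelling's test attains (3.1). Let $\hat\Sigma=\overline{xx^T}$ and $U=\hat\Sigma^{-1/2}\bar x$. The test rejects when $|U|\ge r$, and its size is $(1-r^2)^{n/2}e^{o(n)}$. Under $P_0$, $U$ is independent of $\hat\Sigma$, and $\hat\Sigma\to\mathrm{Id}$ in probability. By (1.2), the ratio of power to size is at least $M_d(Tr)-o(1)$ when $n\delta\to T$. Lemma 2.4 b) then applies, with $r$ just below $\sqrt{1-e^{-2\kappa/T}}$.

The same argument works for the one-sided $t$ test. By invariance, the false nulls may also have arbitrary covariances, provided their standardized effects are unchanged. Thus these tests need asymptotically the fewest observations among all procedures. This does not follow from finite sample optimality, since the $t$ test is not most powerful against a simple alternative at levels below $1/2$ [12].

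Regression gives the same answer. Let $Y=\langle\theta,Z\rangle+\varepsilon$, with $\varepsilon$ normal of unknown variance and with $Z$ having an unknown positive distribution on a finite set. Suppose $EZZ^T=\mathrm{Id}$ and $E\varepsilon^2=1$ under $P_0$. Then $g=ZY$, and $\mathcal V$ fixes the law of $Z$ and requires $E_\nu Y^2=1$. Given $E_\nu ZY=v$, the entropy $D(\nu)$ is minimized by a normal regression with residual variance $1-|v|^2$, so (3.1) holds again. For $\kappa=\infty$, this is the value found for the $F$ test under a fixed design in [6, Theorem 3.1 a)].

In the next two examples, $P_\theta$ has density $f(x-\theta)$ on $\mathbb R$, where $f>0$ and $(\ln f)''$ is bounded. The alternative is one-sided. Then (1.1) holds for all $\theta$ with $g=-f'/f$, which gives the required moments of $g$. Both examples satisfy Condition B. For such families, $\nu\in\mathcal V$ if and only if $D(\nu)<\infty$ and $E_\nu r_P\le1$ for all $P$; see (A2.1).

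**Example 3.2** (Symmetric nulls). Let $f$ be symmetric, and let $\mathcal P$ consist of all symmetric densities. Then $\mathcal V$ consists of the laws $(1+a)P_0$ with $a$ odd and $|a|\le1$. Pointwise optimization of the Lagrangian gives $a=\tanh(tg)$, so

$$\Psi(1,c)=E_0[g\tanh(tg)]\quad\text{at}\quad c=E_0[tg\tanh(tg)-\ln\cosh(tg)],\qquad t>0 .$$

For $c\ge\ln2$ the value is $E_0|g|$.

To check Condition D, take $r_P\propto e^{t|g|}$ and $h=t^{-1}\ln r_P$. Then $\pm g-h\le t^{-1}\ln E_0e^{t|g|}$, which tends to $E_0|g|$ as $t\to0$. Therefore $J=E_0|g|$.

If $f$ is unimodal, then $J=2f(0)$, and for $\kappa=\infty$ it is optimal to reject when all $n$ observations are positive. For normal data, knowing only symmetry instead of normality multiplies $n_*$ by $\sqrt{\pi/2}\approx1.25$.

**Example 3.3** (Unknown shape, bounded variance). Let $\mathcal P$ consist of all densities with mean $0$ and variance at most $1$. Suppose $f$ has mean $0$, variance $1$ and a finite third moment. Integration by parts gives $E_0[xg]=1$ and $E_0[x^2g]=0$. The laws $\frac12(1\pm x)^2P_0$ belong to $\mathcal V$, and they give $g$ the means $\pm1$.

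For the other direction, fix $j>1$ and a small $t>0$, and put $w=1/(1+jt)$. Let $N$ be the normal law with mean $-1/j$ and second moment $1-t/j$. Then $P=wP_t+(1-w)N$ belongs to $\mathcal P$, and

$$g-t^{-1}\ln r_P\le j+Ct .$$

The same construction works for $-g$. So Condition D holds, with $\mathcal K(\infty)=[-1,1]$. For all sufficiently large $\kappa$,

$$n_*\sim(\ln Q)/\delta\qquad\text{whatever the density }f .$$

In contrast to the formulas for Studentized tests in [6, 7], no higher order property of $f$ enters the constant.

If the variance bound is dropped, any $j>0$ is allowed, with $N$ of mean $-1/j$ and arbitrary variance. Then $\mathcal K(\infty)=\{0\}$ and $\delta n_*\to\infty$, in line with [2].

**Example 3.4** (Independence). Under Condition C, $\mathcal V$ consists of the couplings of the marginals of $P_0$ with finite mutual information. Thus $\Psi(1,c)$ is the value of an optimal transport problem with mutual information at most $c$. For bounded scalar $g$, the constant $J$ is the Kantorovich value $\max_\nu E_\nu g$, where the maximum is over all couplings.

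## 4. A procedure that only uses the null family

The tests in Lemma 2.3 depend on $P_0$ and on the alternative. Under Condition A or C, this knowledge is unnecessary.

Let $\mathcal B_n$ be the collection of type classes of those $\Pi_k$ that have $k\le n$ and at most $n$ cells. For $B\in\mathcal B_n$, put

$$N(B)=\#\{i:X_i\in B\},\qquad \mu(B)=(1-\pi)\,m\sup_{P\in\mathcal P}P^n(B).$$

Call $B$ *admissible* if

$$(\alpha-1/n)\,N(B)\ge\mu(B)+2n\sqrt{\mu(B)}+2n^2 .$$

If an admissible class exists, choose one with the largest count and reject the nulls whose samples lie in it. Otherwise reject nothing.

**Theorem 4.1.** a) *For every $\mathcal P$, $m$, $n$ and configuration, the procedure has $\mathrm{FDR}\le\alpha$. It has $\mathrm{pFDR}\le\alpha$ whenever $P(R>0)\ge1/2$.*

b) *Suppose Condition A or C holds, $\delta\to0$, $n\delta\to T\in(0,\infty)$ and $(\ln m)/n\to c\in(0,\infty]$. If $\Lambda(T,c)>Q$ and $F_i=P_0$ for all but $o(m)$ indices, then $P(R>0)\to1$. If $\Lambda(T,c)>Q/(1-\alpha)$, then $P(R>0)\to1$ uniformly over all configurations.*

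By Remark (1) in Section 2.3, the threshold $Q$ cannot be lowered under the conditions of Theorem 2.1. If $\pi$ is unknown, part a) remains valid with $1-\pi$ replaced by $1$.

*Proof.* a) The number of true nulls with $X_i\in B$ is a sum of independent indicators with mean at most $\mu(B)$. By Bernstein's inequality, it reaches $\mu(B)+2n\sqrt{\mu(B)}+2n^2$ with probability at most $e^{-2n^2}$. Since $|\mathcal B_n|\le n(n+1)^n\le e^{n^2}$,

$$P(R>0,\ V/R>\alpha-1/n)\le e^{-n^2}.$$

Both claims follow from $2e^{-n^2}\le1/n$.

b) Take $B_n$ from Lemma 2.3 and put $p_n=P_0^n(B_n)$. Eventually $B_n\in\mathcal B_n$, and $mp_n$ grows at least exponentially in $n$. So the right side of the admissibility condition is $(1+o(1))(1-\pi)mp_n$.

In the first case, there is $\Lambda'>Q$ such that $N(B_n)\ge(\pi\Lambda'+1-\pi)mp_n$ with probability tending to $1$. Since $\alpha(\pi Q+1-\pi)=1-\pi$, the class $B_n$ is then admissible. In the second case, count only the false nulls and use $\alpha\pi Q/(1-\alpha)=1-\pi$. □

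## 5. Studentized score tests

The conjecture in [6, Section 5] concerns the following tests. Take a statistic $M$ with $E_0M=0$ and iid observations $\omega_1,\dots,\omega_n,\omega'_1,\dots,\omega'_{2n'}$. Put

$$\bar M=\frac1n\sum_iM(\omega_i),\qquad D_k=M(\omega'_{2k-1})-M(\omega'_{2k}),\qquad S^2=\frac1{2n'}\sum_kD_k^2 .$$

The null is rejected on $\mathcal R=\{\bar M\ge zS\}$. Here $N=n+n'$, $n'/N\to\rho\in(0,1)$, and $z\to\infty$ slowly. Let $N_*$ be the least $N$ with $P_\theta(\mathcal R)/P_0(\mathcal R)\ge Q$.

The conjecture is that $N_*$ is asymptotically smallest when $M$ is the score. For $P_\theta=N(\theta,1)$, the score gives $\theta N_*\to\ln Q/\sqrt{\rho(1-\rho)}$ [6, Example 5.1]. This can be beaten by an arbitrarily large factor.

**Proposition 5.1.** *Let $P_\theta=N(\theta,1)$, $\rho\in(0,1)$ and $K>0$. There is a bounded increasing $M$ with $E_0M=0$ such that, whenever $\theta\to0$, $\theta N\to T>0$ and $z\to\infty$,*

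$$\liminf P_\theta(\mathcal R)/P_0(\mathcal R)\ge e^{KT}.$$

*Consequently, $\limsup\theta N_*\le(\ln Q)/K$.*

The proof is in Appendix A4. The result is consistent with Section 2: here the true null is the single law $N(0,1)$, so $\mathcal K(\infty)=\mathbb R$.

## 6. Summary

The amount of data needed for pFDR control is determined by the null family and the score, through the bodies $\mathcal K(c)$. Equation (2.1) gives the sharp constant over all procedures. For normal data the classical tests attain it, and for finite dimensional and independence nulls so does a single procedure based on histograms. The Studentized score is in general not optimal.

These results are first order asymptotics for weak signals, and they concern the point at which reliable discoveries first become possible. At that point, the fraction of false nulls detected still tends to zero. We have assumed that false nulls are perturbations of one law $P_0$, although invariance removes this restriction in Example 3.1. Null families outside Conditions A–C are not covered, nor are nonparametric families when $\delta\ln m\to0$.

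## Appendix: Mathematical proofs

### A1. Proofs for the attainability of the bound

*Proof of Lemma 2.1.* For $\nu\in\mathcal V$ and $t\in(0,1)$, the law $\nu_t=t\nu+(1-t)P_0$ is in $\mathcal V$ and has $E_{\nu_t}g=tE_\nu g$. Moreover,

$$D(\nu_t)=tD(\nu)-tD(\nu\|\nu_t)-(1-t)D(P_0\|\nu_t). \tag{A1.1}$$

Hence $t\mathcal K(c)\subset\mathcal K(tc)\subset\mathcal K(c)$, which gives continuity and monotonicity. The limit as $T\to0$ follows from (2.2) if $\kappa<\infty$, and from boundedness if $\kappa=\infty$.

Since $L$ is convex and $L(0)=1$,

$$L(\beta w)-1\ge\beta(L(w)-1),\qquad\beta\ge1. \tag{A1.2}$$

This proves strict monotonicity for $\kappa=\infty$.

Let $\kappa<\infty$, $\Lambda(T,\kappa/T)>1$ and $T'>T$. Consider laws $\nu$ that nearly attain $\Lambda(T,\kappa/T)$. Their means $E_\nu g$ stay away from $0$. By uniform integrability, their total variation distance from $P_0$ is at least some $\epsilon_0>0$. Then (A1.1) and Pinsker's inequality give

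$$D(\nu_t)\le t\kappa/T-2(1-t)t^2\epsilon_0^2 .$$

The right side is at most $\kappa/T'$ for some $t>T/T'$ that does not depend on $\nu$. Now apply (A1.2) with $\beta=tT'/T$. □

A *step law* on $\Pi_k$ is a law $\nu'=\sum_Aa_AP_0(\cdot\mid A)$, where the sum is over cells of positive $P_0$-measure. With it we associate type classes $B_n$ whose counts satisfy $|n_A-na_A|<1$. By Stirling's formula, Jensen's inequality and (1.1), if $n\delta\to T$ then

$$P_0^n(B_n)=e^{-nD(\nu')+o(n)},\qquad \liminf\frac{P_{\rm alt}(B_n)}{P_0^n(B_n)}\ge L(TE_{\nu'}g). \tag{A1.3}$$

The main point is to choose $\nu'$ so that, in addition,

$$\sup_{P\in\mathcal P}\frac{P^n(B_n)}{P_0^n(B_n)}\to1. \tag{A1.4}$$

Under Condition A we have $E_0\psi_P=-1$. Also, $1=E_0r_P\ge e^{-C\Delta_P}E_0e^{\langle b_P,s\rangle}$. By convexity and the nonsingular covariance, $\ln E_0e^{\langle b,s\rangle}\ge\min(|b|,|b|^2)/C$. Therefore

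$$|b_P|\le C\big(\sqrt{\Delta_P}+\Delta_P\big). \tag{A1.5}$$

Finally, there is a bounded $\zeta:\mathcal X\to\mathbb R^{\ell+1}$ such that $E_0[(1,s)\zeta^T]$ is the identity matrix. A linear transform of a truncation of $(1,s)$ will do.

**Lemma A1.1.** *Assume Condition A and let $c\in(0,\infty]$. Let $\nu_j$ be laws with $D(\nu_j)$ finite and at most $c$. Suppose that $E_{\nu_j}g\to v$, $E_{\nu_j}s\to w$, and $E_{\nu_j}\psi_P\to y_P$ uniformly in $P$, where*

$$\langle b_P,w\rangle+\Delta_Py_P\le0\quad\text{for all }P\ne P_0 .$$

*Then for every $\epsilon\in(0,1)$ there is a step law $\nu'\in\mathcal V$ that satisfies (A1.4), $D(\nu')<c$ and $|E_{\nu'}g-(1-\epsilon)v|\le\epsilon$.*

*Proof.* Given $j$ and $\xi\in\mathbb R^{\ell+1}$, put

$$\mu_\xi=(1-\epsilon)\nu_j+\epsilon P_0+\langle\xi,\zeta\rangle P_0 .$$

This measure is nonnegative for small $\xi$. Given a compact set $\mathcal C$, call a cell of $\Pi_k$ *good* if it meets $\mathcal C$ and has positive $P_0$-measure. Put

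$$\nu'=\sum_{A\text{ good}}\mu_\xi(A)\,P_0(\cdot\mid A).$$

For any function $f$,

$$\Big|\int f\,d\nu'-\int f\,d\mu_\xi\Big|\le\mu_\xi(\mathcal X)\max_{A\text{ good}}\operatorname{osc}_Af+\int_{\mathcal C^c}|f|\,d\mu_\xi .$$

For $f$ among $1$, $s$, $g$ and the $\psi_P$, the right side becomes uniformly small on taking first $\mathcal C$ and then $k$ large. The same holds for the coefficients of $\xi$ in these integrals.

Consider the equations

$$\nu'(\mathcal X)=1,\qquad \int s\,d\nu'=(1-\epsilon)w .$$

They are linear in $\xi$. Take $j$, $\mathcal C$ and $k$ large, in this order. Then their matrix is close to the identity, and $\xi=0$ nearly solves them. So they have an exact solution $\xi$, as small as we please.

For any $\eta>0$ we thus obtain a step law with the following properties:

- $E_{\nu'}s=(1-\epsilon)w$ and $|E_{\nu'}g-(1-\epsilon)v|\le\eta$;
- $E_{\nu'}\psi_P\le(1-\epsilon)y_P-\epsilon+\eta$ for all $P$;
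- $s$ and all $\psi_P$ oscillate by at most $\eta$ on good cells.

Let $\vartheta(x)=x\ln x-x+1$. This function is convex and nonnegative, so

$$D(\nu')\le(1-\epsilon)D(\nu_j)+\epsilon E_0\vartheta(1+\langle\xi,\zeta\rangle/\epsilon)+P_0(\mathcal C^c).$$

We may therefore also require $D(\nu')<c$. The first two properties give

$$E_{\nu'}\ln r_P\le-(\epsilon-\eta)\Delta_P ,$$

so $\nu'\in\mathcal V$ when $\eta<\epsilon$.

It remains to prove (A1.4). Let $o_A$ be the oscillation of $\ln r_P$ on a good cell $A$. By (A1.5), $o_A\le C\eta(\sqrt{\Delta_P}+\Delta_P)$. By Hoeffding's lemma and the trivial bound,

$$\ln\frac{P(A)}{P_0(A)}-E_0[\ln r_P\mid A]\le\min(o_A,o_A^2)\le C\eta\Delta_P ,$$

where $C$ does not depend on $\eta\le1$ or on $P$. For small $\eta$, it follows that

$$\sum_Aa_A\ln\frac{P(A)}{P_0(A)}\le-\frac{\epsilon\Delta_P}{2}.$$

On each of the finitely many good cells, $|\ln r_P|\le C'(\sqrt{\Delta_P}+\Delta_P)$. Consequently, uniformly in $P$,

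$$\ln\frac{P^n(B_n)}{P_0^n(B_n)}=\sum_An_A\ln\frac{P(A)}{P_0(A)}\le-\frac{n\epsilon\Delta_P}2+C''\big(\sqrt{\Delta_P}+\Delta_P\big)\le\frac{C'''}{n}.$$

This proves (A1.4). □

*Proof of Lemma 2.3.* By approximation and mixing with $P_0$, we may assume that $v=E_\nu g$ with $\nu\in\mathcal V$ and $D(\nu)<c$.

*Condition A.* Apply Lemma A1.1 with $\nu_j\equiv\nu$, and use (A1.3).

*Condition C.* The law $\nu$ has the same marginals as $P_0$; see Appendix A2. Let $\nu'=\sum_A\nu(A)P_0(\cdot\mid A)$. Then $D(\nu')\le D(\nu)$. By continuity and uniform integrability of $g$, we have $E_{\nu'}g\to v$ as $k\to\infty$.

Let $\tau_1,\tau_2$ be the marginal cell frequencies of $B_n$, and let $\pi_1,\pi_2$ be the marginal cell probabilities under $P_0$. The supremum in (A1.4) is

$$\exp\{nD(\tau_1\|\pi_1)+nD(\tau_2\|\pi_2)\}.$$

Since $\tau_i-\pi_i=O(1/n)$ and $\tau_i$ vanishes where $\pi_i$ does, this is $e^{O(1/n)}$. Now use (A1.3).

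*Condition B.* Let $e=d\nu/dP_0$. Set $e=0$ where the density of $P_0$ with respect to the dominating measure vanishes. By (A2.1) below, $E_Pe=E_\nu r_P\le1$ for every $P\in\mathcal P$. Take $D(\nu)<c_1<c$, $a_n=e^{-nc_1}$, and

$$\varphi_n(x)=a_n\prod_je(x_j)\;\mathbf 1\Big\{\prod_je(x_j)\le1/a_n\Big\}.$$

Then $P^n\varphi_n\le a_n$ for all $P$, and

$$P_{\rm alt}\varphi_n/a_n=E_{\nu^n}\big[q_n\mathbf 1\{\overline{\ln e}\le c_1\}\big].$$

By (1.2), the law of large numbers and Fatou's lemma, the lower limit of the right side is at least $L(Tv)$. □

### A2. Proofs for the lower bound

We first show that, under Condition B or C, $\mathcal V$ is determined by those $P$ for which $r_P$ is bounded away from $0$. Suppose $D(\nu)<\infty$ and $E_\nu\ln r_P\le0$ for all such $P$.

Under Condition B, apply this to $(1-t)P_0+tP$. As $t\downarrow0$, the function $t^{-1}\ln(1+t(r_P-1))$ increases to $r_P-1$. Hence

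$$E_\nu r_P\le1\quad\text{for all }P\in\mathcal P. \tag{A2.1}$$

By Jensen's inequality, (A2.1) in turn implies $\nu\in\mathcal V$.

Under Condition C, take $r_P\propto e^f$, with $f$ bounded and depending on one coordinate. Then $E_\nu f\le\ln E_0e^f$ for all such $f$, so $\nu$ has the same marginals as $P_0$. Its best fit among product measures is therefore $P_0$.

*Proof of Lemma 2.2.* For $c=\infty$ the claim is immediate from Condition D. Let $c<\infty$ and $f=\langle u,g\rangle$. For a finite set $\mathcal F\subset\{P:0<\Delta_P<\infty\}$, let

$$a_{\mathcal F}=\sup\{E_\nu f:\ d\nu/dP_0\text{ bounded},\ D(\nu)\le c,\ E_\nu\ln r_P\le0\text{ for }P\in\mathcal F\}.$$

*Step 1: $\inf_{\mathcal F}a_{\mathcal F}\le\Psi(u,c)$.* Let $0<a<\inf a_{\mathcal F}$. By mixing with $P_0$, we find for each $\mathcal F$ a feasible $\nu_{\mathcal F}$ with $E_{\nu_{\mathcal F}}f=a$. It suffices to show that $\Psi(u,c)\ge a$.

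Under Condition B or C, the densities with $D(\nu)\le c$ form a weakly compact subset of $L^1(P_0)$. On this set, $E_\nu f$ is weakly continuous by uniform integrability. If $r_P$ is bounded away from $0$, the constraint $E_\nu\ln r_P\le0$ is convex, and it is closed by Fatou's lemma. Hence it is weakly closed. By the finite intersection property, some $\nu$ satisfies all these constraints and has $E_\nu f=a$. As shown above, $\nu\in\mathcal V$.

Under Condition A, the vectors $E_{\nu_{\mathcal F}}s$ are bounded, by (2.2). By the Arzelà–Ascoli theorem, the functions $P\mapsto E_{\nu_{\mathcal F}}\psi_P$ lie in a compact set for uniform convergence. So the net of these pairs, indexed by increasing $\mathcal F$, has a cluster point $(w,y)$. Each $P$ eventually belongs to $\mathcal F$, so $\langle b_P,w\rangle+\Delta_Py_P\le0$ for all $P$. Choose a sequence among the $\nu_{\mathcal F}$ whose pairs converge to $(w,y)$. Lemma A1.1, with $f$ in place of $g$, gives $\Psi(u,c)\ge a$.

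*Step 2: Lagrange multipliers.* Fix $\mathcal F$ with $a_{\mathcal F}\le\Psi(u,c)+\eta$. There are finitely many convex constraints, and $P_0$ satisfies them all strictly. So there are $\tau\ge0$ and $h=\sum_{P\in\mathcal F}\lambda_P\ln r_P\in\mathcal H$ such that

$$E_\nu(f-h)-\tau\,(D(\nu)-c)\le a_{\mathcal F}$$

for every $\nu$ with bounded density.

If $\tau=0$, then $f-h\le a_{\mathcal F}$ almost surely. If $\tau>0$, take $d\nu/dP_0\propto\exp\{\min(f-h,j)/\tau\}$ and let $j\to\infty$. This gives

$$E_0e^{(f-h)/\tau}\le e^{a_{\mathcal F}/\tau-c},$$

and Chernoff's inequality finishes the proof. □

*Proof of Proposition 2.1.* a) Repeat Steps 1 and 2 without the entropy constraint, so that $\tau=0$. That constraint was needed only to bound $E_{\nu_{\mathcal F}}s$. This is automatic if $s$ is bounded. Otherwise, once $\mathcal F$ contains laws whose $b_P$ positively span $\mathbb R^\ell$, the bound follows from $\langle b_P,E_{\nu_{\mathcal F}}s\rangle\le C\Delta_P$.

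b) Let $f=\langle u,g\rangle$, and let $\bar a$ be the maximum of $E_\nu f$ over all couplings of the marginals of $P_0$. The step versions of an optimal coupling belong to $\mathcal V$ and converge weakly to it. So $\Psi(u,\infty)=\bar a$.

By Kantorovich duality [16, Theorem 5.10], $\bar a$ is the infimum of $E_0(f_1+f_2)$ over bounded continuous $f_1,f_2$ with $f_1(x_1)+f_2(x_2)\ge f(x_1,x_2)$. For such a pair, take $r_P\propto e^{t(f_1+f_2)}$. Then

$$f-t^{-1}\ln r_P\le t^{-1}\ln E_0e^{t(f_1+f_2)}\to E_0(f_1+f_2)\quad\text{as }t\to0 .$$

This gives Condition D. □

### A3. Proof of Theorem 2.2

The function $\Lambda_0(S)=\max_{|z|\le1}L(SI^{1/2}z)$ is convex, nondecreasing and unbounded, with $\Lambda_0(0)=1$. So $S_0$ is well defined. Choose $n$ with $\delta\sqrt{2n\ln m}\to S>0$, and put $\sigma=\sqrt{2(\ln m)/n}$. Then

$$\sigma\to0,\qquad n\delta\sigma\to S,\qquad n\sigma^2=2\ln m\to\infty,\qquad \delta=o(\sigma),\qquad n\delta^2\to0 .$$

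*The case $S<S_0$.* Fix a small $\eta>0$ and put $\mathcal T=\{|I^{-1/2}\bar g_*|\le(1+\eta)\sigma\}$. Chernoff's inequality over a finite net of unit vectors gives $P_0^n(\mathcal T^c)=O(m^{-1-\eta})$. By (2.3), $P_{\rm alt}(\mathcal T^c)=o(1/m)$.

Let $W$ put mass $1-1/\ln m$ on $P_0$. Spread the remaining mass uniformly over $2\ell$ laws whose $b_P$ are $\pm\eta\sigma$ times the coordinate vectors and which have $\Delta_P\le C\eta^2\sigma^2$. For each sample, one of these laws satisfies

$$\overline{\ln r_P}\ge\eta\sigma|\bar s|_\infty-C_1\eta^2\sigma^2 ,$$

where $C_1>0$ does not depend on $\eta$. Take a sample in $\mathcal T$ and recall that $\bar g=\bar g_*+\Gamma\bar s$.

- If $|\bar s|_\infty\le2C_1\eta\sigma$, then $q_n/p_W\le\Lambda_0(S)+O(\eta)+o(1)$.
- Otherwise $q_n\le C\exp(Cn\delta|\bar s|_\infty)$, while $p_W\ge\exp(n\eta\sigma|\bar s|_\infty/4)$ for large $m$. Hence $q_n/p_W\to0$ uniformly.

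For small $\eta$, Lemma 2.4 a) shows that $n$ is eventually not sufficient.

*The case $S>S_0$.* Choose $|z|<1$ with $L(SI^{1/2}z)>Q$. The function $u_0=\langle I^{-1/2}z,g_*\rangle$ is orthogonal to $1$ and $s$, and it has $E_0u_0^2=|z|^2$ and $E_0[u_0g]=I^{1/2}z$. Truncate $u_0$ and restore orthogonality with $\zeta$. This gives a bounded $u$, orthogonal to $1$ and $s$, such that $E_0u^2<1$ and $L(Sv)>Q$, where $v=E_0[ug]$.

Let $\nu_n=(1+\sigma u)P_0$ and

$$B_n=\Big\{|\bar s|\le\eta/\sqrt n,\quad \sup_P\bar\psi_P\le-\tfrac12,\quad|\bar g/\sigma-v|\le\eta\Big\}.$$

Since $E_{\nu_n}s=0$, the central limit theorem shows that the first event has positive limiting probability under $\nu_n^n$. The probabilities of the other two tend to $1$, by Chebyshev's inequality and the compactness of $\{\psi_P\}$. Under $\nu_n^n$ we also have

$$\sum_j\ln(1+\sigma u(x_j))=(E_0u^2+o_P(1))\ln m .$$

Changing measure gives $mP_0^n(B_n)\to\infty$.

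On $B_n$, (A1.5) shows that for large $n$ and all $P$,

$$\sum_j\ln r_P(x_j)\le\eta\sqrt n\,|b_P|-\frac{n\Delta_P}2\le C\eta\sqrt{n\Delta_P}-\frac{n\Delta_P}4\le C^2\eta^2 .$$

Also $q_n\ge L(Sv)-O(\eta)-o(1)$ on $B_n$. For small $\eta$, Lemma 2.4 b) applies with $a_n=e^{C^2\eta^2}P_0^n(B_n)$. Monotonicity in $n$ completes the proof. □

### A4. Proof of Proposition 5.1

Let $\Phi$ be the standard normal distribution function. Put $M(\omega)=\chi(\Phi(\omega))-E_0\chi(\Phi(\omega))$, where $\chi$ is continuous with slope $1$ on $[0,1-\beta]$ and slope $\epsilon\in(0,1)$ on $[1-\beta,1]$. Then $|M|\le1$, and $M$ has a bounded density $f$. With $w=M^{-1}$,

$$\gamma(x):=E_0[\omega'_1+\omega'_2\mid D_1=x]=\frac{\int[w(y)+w(y+x)]f(y)f(y+x)\,dy}{\int f(y)f(y+x)\,dy}.$$

This function is continuous at $0$, since $f$ and $wf$ belong to $L^2$. As $\epsilon\to0$, $\gamma(0)$ tends to $2E_0[\omega\mid\Phi(\omega)>1-\beta]$. So we can fix $\beta$, $\epsilon$ and $x_0>0$ such that $\gamma\ge K/\rho$ on $[-x_0,x_0]$.

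Put $Z_k=\omega'_{2k-1}+\omega'_{2k}$. By Jensen's inequality,

$$\ln\frac{P_\theta(\mathcal R)}{P_0(\mathcal R)}\ge\theta\sum_iE_0[\omega_i\mid\mathcal R]+\theta\sum_kE_0[Z_k\mid\mathcal R]-o(1).$$

The event $\mathcal R$ is increasing in each $\omega_i$, so the first sum is nonnegative.

On $\mathcal R$ we have $S\le1/z$. Hence at most a fraction $2/(zx_0)^2$ of the pairs have $|D_k|>x_0$. The event $\mathcal R$ depends on the pairs only through the $D_k$. Therefore

$$\frac1{n'}\sum_kE_0\big[Z_k\mathbf 1\{|D_k|\le x_0\}\mid\mathcal R\big]\ge(1-o(1))\frac K\rho .$$

It remains to bound the contribution of the other pairs. Fix $c_0>0$ with $P_0(M\ge c_0)>0$. The event $\mathcal R$ occurs if all $M(\omega_i)\ge c_0$ and all $|D_k|\le c_0/z$. So $P_0(\mathcal R)\ge e^{-Cn}(Cz)^{-n'}$. Since $E_0e^{Z_k^2/8}=\sqrt2$, Jensen's inequality gives

$$E_0\Big[\frac1{n'}\sum_kZ_k^2\;\Big|\;\mathcal R\Big]\le8\ln\sqrt2+\frac8{n'}\ln\frac1{P_0(\mathcal R)}=O(\ln z).$$

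By the Cauchy–Schwarz inequality, the pairs with $|D_k|>x_0$ contribute $O(\sqrt{\ln z}/z)=o(1)$ to $(1/n')\sum_kE_0[Z_k\mid\mathcal R]$. Since $\theta n'\to\rho T$, the proposition follows. □
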